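# Completeness, number and complexity of ultrafilter orders on chainable continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that the order topology of an ultrafilter order on a chainable continuum is compact if and only if it is connected, if and only if the continuum is hereditarily decomposable. We determine the number of ultrafilter orders on every chainable continuum. We show that no ultrafilter order is analytic or co-analytic when the continuum has a nondegenerate indecomposable subcontinuum. We also answer all six questions of Marciszewski, Ścisłowska and Vejnar.

## 1. Introduction

Throughout, $(X,d)$ is a nondegenerate chainable continuum. Let $(D_n)$ be chains covering $X$ with meshes tending to $0$, and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Write $x\le_{D_n}y$ if some link of $D_n$ containing $x$ precedes or equals some link containing $y$. The associated *ultrafilter order* is
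$$x\le y\iff \{n: x\le_{D_n}y\}\in\mathcal U .$$
These orders were proposed by J. Różycki and studied by Marciszewski, Ścisłowska and Vejnar [MSV]. To my knowledge, the best previous results are theirs.

1. An ultrafilter order is isomorphic to $[0,1]$ if and only if $X$ is *Suslinean*, meaning that every disjoint family of nondegenerate subcontinua is countable. In that case the order is both $F_\sigma$ and $G_\delta$ in $X^2$ [MSV, Theorems 5.2, 5.6, 7.4].
2. The number of ultrafilter orders is known for several examples. It is $2$ for the arc, $4$ for the Warsaw sine curve, $\mathfrak c$ for an infinite concatenation of sine curves, and $2^{\mathfrak c}$ for the Knaster continuum [MSV, Sections 4, 6].
3. On the Knaster continuum no ultrafilter order is analytic or co-analytic, and two particular orders have non-compact, disconnected order topologies [MSV, Sections 6–8].

Our main theorem extends the Suslinean characterization to a characterization of completeness.

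**Theorem A.** *For any ultrafilter order on $X$, the following are equivalent.*

1. *$X$ is hereditarily decomposable.*
2. *The order is Dedekind complete.*
3. *The order topology is compact.*
4. *The order topology is connected.*
5. *The order topology is compact, connected and first countable.*

A subcontinuum $T$ is *terminal* if every subcontinuum meeting $T$ contains $T$ or is contained in $T$. Let $\mathcal T$ be the set of nondegenerate terminal subcontinua, including $X$. Call a linear order on $X$ *convex* if every subcontinuum is order-convex.

**Theorem B.**

1. *If $X$ is Suslinean, then $\mathcal T$ is countable, the ultrafilter orders are exactly the convex orders, and there are exactly $2^{|\mathcal T|}$ of them.*
2. *If $X$ is not Suslinean, it has exactly $2^{\mathfrak c}$ ultrafilter orders.*

*Thus the number of ultrafilter orders is a finite power of $2$, or $\mathfrak c$, or $2^{\mathfrak c}$. Moreover, $X$ is Suslinean if and only if all its ultrafilter orders are Borel.*

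**Theorem C.** *Suppose $X$ is not hereditarily decomposable. For every ultrafilter order there are $c\in X$ and a continuous map $\psi:\mathcal P(\mathbb N)\to X$ such that $\{S:\psi(S)<c\}$ is a free ultrafilter. In particular, neither the order nor the half-line $\{x:x<c\}$ is analytic or co-analytic.*

Non-analyticity of the order itself can also be deduced from Solecki's work on the composant equivalence relation [So]. Our proof is direct.

A *limit-ultrafilter order* is obtained by representing $X$ as an inverse limit of intervals and comparing coordinates modulo a free ultrafilter. Absolute endpoints are recalled in Section 8.

**Theorem D.**

1. *Some ultrafilter order is not dense. It is not a limit-ultrafilter order.*
2. *Some ultrafilter order has an order topology that is not first countable.*
3. *A point of $X$ is least or greatest in every ultrafilter order if and only if it is an absolute endpoint.*

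Theorem A answers Question 9.5 of [MSV] positively. Theorem D answers Questions 9.1–9.4 negatively and Question 9.6 positively. The "if" part of D(3) is from [MSV].

The hard direction of Theorem A uses a lemma on ultrapowers whose proof adapts the method of Malliaris and Shelah [MS] for $\mathfrak p=\mathfrak t$. We prove that lemma in full.

## 2. Preliminaries

We use the following standard facts; see [N].

* **(F1)** Any nonempty intersection of subcontinua of $X$ is a continuum. Also, $X$ is irreducible between some two points.
* **(F2)** Every nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum.
* **(F3)** A nondegenerate indecomposable continuum has uncountably many composants. They are dense and pairwise disjoint, and each finite subset of a composant lies in a continuum contained in that composant. In particular, Suslinean continua are hereditarily decomposable.
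* **(F4)** If $K$ is a continuum, $g:K\to\mathbb R$ is continuous and $I\subseteq g(K)$ is a compact interval, then some subcontinuum of $K$ is mapped onto $I$.

For continuous $f:X\to\mathbb R$, let $\operatorname{mesh}f$ be the supremum of the diameters of its fibres. A sequence $(f_n)$ of such maps is *fine* if $\operatorname{mesh}f_n\to0$. We say "for $\mathcal U$-most $n$" for "on a set belonging to $\mathcal U$".

**Lemma 2.1.** *The ultrafilter orders are exactly the orders*
$$x<y\iff f_n(x)<f_n(y)\ \text{ for $\mathcal U$-most }n,$$
*where $(f_n)$ is fine and $\mathcal U$ is free.*

*Proof.* Given a chain $D=(d_i)$, take a subordinate partition of unity $(\phi_i)$ and put $f=\sum i\phi_i$. Each $x$ lies in the link with index $\lfloor f(x)\rfloor$, so $\operatorname{mesh}f\le\operatorname{mesh}D$.

Conversely, given $f$, pull back a chain of short relatively open intervals covering $f(X)$. This gives a chain $D$ whose mesh exceeds that of $f$ by as little as we wish.

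In both cases, if $d(x,y)>2\operatorname{mesh}D$, then $x\le_D y$ is equivalent to $f(x)<f(y)$. ∎

We use this description from now on, with any countably infinite index set.

Call a linear order *approximable* if, for every finite $F\subseteq X$ and $\varepsilon>0$, some map of mesh $<\varepsilon$ is strictly increasing on $F$. Ultrafilter orders are approximable.

Approximable orders are convex (compare [MSV, Lemma 4.2]). Indeed, let $x<z<y$ with $x,y$ in a continuum $K$. Every map $f$ increasing on $\{x,z,y\}$ has $f(z)\in f(K)$, so $d(z,K)\le\operatorname{mesh}f$. Hence $z\in K$.

**Lemma 2.2.** *Let $(f_n)$ be fine and let $I_n\subseteq f_n(X)$ be compact intervals. If $f_n^{-1}(I_n)\to E$ in the Hausdorff metric, then $E$ is a continuum.*

*Proof.* Otherwise there is $\gamma>0$ such that, for large $n$, the set $f_n^{-1}(I_n)$ splits into two nonempty compact sets at distance at least $\gamma$. When $\operatorname{mesh}f_n<\gamma$, their images are disjoint and disconnect $I_n$. ∎

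## 3. Completeness in the hereditarily decomposable case

**Proposition 3.1.** *If $X$ is hereditarily decomposable, the order topology of every convex order is compact, connected and first countable.*

*Proof.* First, every subcontinuum $K$ has a maximum. The subcontinua that are final segments of $K$ form a chain, and their intersection $L$ is again such a subcontinuum. If $L$ were nondegenerate, it would be a union of two proper subcontinua. One of them would be cofinal in $L$, and hence a final segment by convexity. This contradicts minimality, so $L=\{\max K\}$. Likewise $K$ has a minimum.

Now partition $X$ into nonempty sets $A<B$. Let $\mathcal K$ be the family of subcontinua meeting both sets. By convexity and (F1), $\mathcal K$ is closed under finite intersections. So $K=\bigcap\mathcal K$ is a nonempty continuum.

Suppose $K$ meets both $A$ and $B$, and write it as a union of two proper subcontinua. Neither belongs to $\mathcal K$, so each lies within $A$ or within $B$. They intersect, so they lie on the same side, a contradiction.

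By symmetry, assume $K\subseteq A$. By convexity $K$ is a final segment of $A$, so $A$ has a maximum. The set $B$ has no minimum, since a minimum would lie in every member of $\mathcal K$. Thus the order has endpoints and has neither gaps nor jumps. Its topology is therefore compact and connected.

Finally, let $x\ne\max X$ and $A=\{y:y\le x\}$. Since $A$ has a maximum, we are in the case $K\subseteq A$. By second countability of $(X,d)$, we have $K=\bigcap_jK_j$ for countably many $K_j\in\mathcal K$. Pick $b_j\in K_j\cap B$. A point of $B$ that is $\le$ every $b_j$ would belong to $K$, so $\{b_j\}$ is coinitial in $B$. The other side of $x$ is symmetric. ∎

## 4. Shadowing dense subcontinua

Fix a fine sequence $(f_n)$, a free ultrafilter $\mathcal U$, the resulting order, and a nondegenerate indecomposable subcontinuum $Y$. A set $K\subseteq Y$ is *$\delta$-dense* if each point of $Y$ is within distance $\delta$ of a point of $K$.

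Put $\varepsilon_n=\operatorname{mesh}f_n+1/n$. By compactness, choose $\gamma_n,\rho_n>0$ with $\rho_{n+1}\le\rho_n/2$ and
$$d(x,y)\le\rho_n\ \Longrightarrow\ |f_n(x)-f_n(y)|\le\gamma_n\ \Longrightarrow\ d(x,y)<\varepsilon_n .$$
For a subcontinuum $K$, let
$$H_n(K)=\{x\in X:\operatorname{dist}(f_n(x),f_n(K))\le\gamma_n\}.$$
This set is the $f_n$-preimage of an interval. It contains the closed $\rho_n$-neighbourhood of $K$ and lies in the $\varepsilon_n$-neighbourhood of $K$.

**Lemma 4.1.** *For all $k\ge1$ and $\delta>0$, let $\mathcal K(k,\delta)$ be a nonempty finite family of $\delta$-dense subcontinua of $Y$. There are numbers $\delta_k>0$ and pairwise disjoint finite sets $J_k$ with $\bigcup_kJ_k\in\mathcal U$ such that the families $\mathcal K_k=\mathcal K(k,\delta_k)$ satisfy the following.*

1. *If $K,L\in\mathcal K_k$ are disjoint and $n,n'\in J_k$, then $H_n(K)\cap H_{n'}(L)=\varnothing$.*
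2. *There is a continuous $\varphi:\prod_k\mathcal K_k\to Y$ with $\varphi((K_j)_j)\in H_n(K_k)$ for all $k$ and all $n\in J_k$.*

*Proof.* Choose $\nu(k,\delta)$ so that, for $n\ge\nu(k,\delta)$, any two disjoint members of $\mathcal K(k,\delta)$ are more than $2\varepsilon_n$ apart. Choose $n_1<n_2<\cdots$ with $n_{i+1}\ge\nu(k,\rho_{n_i}/2)$ for all $k\le i$. For one $e\in\{0,1\}$, the union of the integer intervals
$$J_k=[n_{2k+e},\,n_{2k+e+1}),\qquad k\ge1,$$
belongs to $\mathcal U$. Put $\delta_k=\rho_{n_{2k+e-1}}/2$. Then (1) holds.

Fix $x_0\in Y$. Given $(K_j)_j$, choose recursively $x_k\in K_k$ with $d(x_k,x_{k-1})\le\delta_k$, where $x_k$ depends only on $K_1,\dots,K_k$. Put $\varphi((K_j)_j)=\lim x_k$. The convergence is uniform, so $\varphi$ is continuous. For $n\in J_k$,
$$d(\varphi((K_j)_j),K_k)\le\sum_{j>k}\delta_j\le2\delta_{k+1}\le\rho_n.$$
This proves (2). ∎

For $n\in J_k$ write $k(n)=k$. Since the sets $J_k$ are finite,
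$$\mathcal V=\Big\{S\subseteq\mathbb N:\bigcup_{k\in S}J_k\in\mathcal U\Big\}\tag{4.1}$$
is a free ultrafilter.

**Proof of Theorem C.** Take $a<c<b$ in three different composants of $Y$. By (F3), we can let $\mathcal K(k,\delta)$ consist of three disjoint $\delta$-dense continua containing $a,c,b$ respectively. Apply Lemma 4.1 and write $\mathcal K_k=\{A_k,C_k,B_k\}$ accordingly.

Put $\psi(S)=\varphi((K_k)_k)$, where $K_k=A_k$ for $k\in S$ and $K_k=B_k$ otherwise. The set
$$R=\Big\{n\in\bigcup_kJ_k: f_n(a)<f_n(c)<f_n(b)\Big\}$$
belongs to $\mathcal U$. For $n\in J_k$, the sets $H_n(A_k)\ni a$ and $H_n(B_k)\ni b$ are preimages of intervals and miss $c$. Therefore
$$f_n(\psi(S))<f_n(c)\iff k(n)\in S\qquad(n\in R).\tag{4.2}$$
Hence $\psi(S)<c$ if and only if $S\in\mathcal V$.

A free ultrafilter lacks the Baire property, whereas continuous preimages of analytic or co-analytic sets have it [K]. ∎

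**Corollary 4.2.** *If $X$ is not hereditarily decomposable, every fine sequence produces $2^{\mathfrak c}$ different orders as the ultrafilter varies.*

*Proof.* Choose an infinite $R'\subseteq R$ on which $k(\cdot)$ is injective. There are $2^{\mathfrak c}$ free ultrafilters $\mathcal U'$ containing $R'$. By (4.2), a set $E\subseteq R'$ belongs to $\mathcal U'$ exactly when $\psi(k(E))$ precedes $c$ in the order given by $\mathcal U'$. So the order determines $\mathcal U'$. ∎

For Theorem A we need nested families of dense continua.

**Lemma 4.3.** *For every $r\ge1$ and $\delta>0$ there is $\eta\in(0,\delta]$ such that every $\eta$-dense subcontinuum of $Y$ contains $r$ pairwise disjoint $\delta$-dense subcontinua.*

*Proof.* By (F3), take pairwise disjoint $\delta/2$-dense continua $L_0,\dots,L_{r+1}$. Take a map $g$ whose mesh is less than $\delta/2$ and less than their mutual distances. The intervals $g(L_i)$ are disjoint, and we may assume $g(L_0)<\dots<g(L_{r+1})$.

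If $\eta$ is small and $K$ is an $\eta$-dense continuum, then $g(K)$ has a point below $g(L_1)$ and a point above $g(L_r)$. By (F4), there are subcontinua $K_i\subseteq K$ with $g(K_i)=g(L_i)$ for $1\le i\le r$. They are disjoint. Each point of $L_i$ is within $\delta/2$ of $K_i$, so $K_i$ is $\delta$-dense. ∎

## 5. An unbounded chain in a hyperfinite tree

Let $\mathcal V$ be any free ultrafilter on $\mathbb N$. We work in the ultrapower by $\mathcal V$. An object is *internal* if it is represented by a sequence of ordinary objects, and we use Łoś's theorem freely.

Let $N$ be an infinite integer of the ultrapower, and write $[N]=\{1,\dots,N\}$. Let $\Sigma$ be the set of internal words of length at most $N$ over $[N]$, ordered by extension.

**Lemma 5.1.** *Some well-ordered increasing sequence in $\Sigma$ has no upper bound.*

The argument adapts the proof in [MS] that upper bounds in trees exclude cuts; see also [U]. No novelty is claimed for this lemma.

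*Proof.* Suppose that every such sequence has an upper bound.

Write $\exp(m)=2^m$. Call a hyperfinite set *small* if its internal cardinality $m$ satisfies $\exp^j(m)\le N$ for all standard $j$. Small sets are closed under products, internal subsets and internal power sets. Infinite small intervals $[0,m]$ exist: take the largest $m$ with $\exp^m(m)\le N$.

**Step 1.** *Every well-ordered increasing sequence $(p_\alpha)$ in a small internal poset $P$ lies in an internal chain of $P$. In particular, it has an upper bound.*

Identify $P$ with an internal subset of $[N]$ and remove repetitions from the sequence. We construct an increasing sequence of words $t_\alpha\in\Sigma$ such that $t_\alpha$ is strictly increasing in $P$ and ends with $p_\alpha$.

At stage $\alpha$, take a common extension of the earlier words. Take its longest initial segment that is a strictly increasing word in $\{p\in P:p<p_\alpha\}$, and append $p_\alpha$. The result extends all earlier words and has length at most $|P|\le N$.

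Finally, take a common extension of all the $t_\alpha$. Its longest initial segment that is strictly increasing in $P$ gives the required chain. This chain is hyperfinite, so it has a maximum.

**Step 2: a smallest gap.** A *gap* is a pair of nonempty, possibly external, subsets $A\le B$ of a small interval $[0,m]$ such that no $c$ satisfies $A\le c\le B$. The finite and the infinite elements of an infinite small interval form a gap. Let $\theta$ be the least value of $\max(|A|,|B|)$ over all gaps, using external cardinalities.

In a gap, $A$ has no maximum and $B$ has no minimum. Pass to cofinal and coinitial sequences, and reflect $[0,m]$ if necessary. We obtain a gap formed by a strictly increasing sequence $(a_i)_{i<\kappa}$ and a strictly decreasing sequence $(b_\alpha)_{\alpha<\theta}$, where $\kappa\le\theta$ are infinite regular cardinals.

If $\kappa=\theta$, apply Step 1 to the intervals $[a_\alpha,b_\alpha]$ in the poset of nonempty internal subsets of $[0,m]$ under reverse inclusion. They have a common point, which is impossible. Hence $\kappa<\theta$.

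**Step 3.** *A family of fewer than $\theta$ internal subsets of a small set $S$ with the finite intersection property has nonempty intersection.*

Close the family under finite intersections and enumerate it as $(A_\beta)_{\beta<\mu}$, with $\mu<\theta$. We construct decreasing internal sets $E_\alpha$, $\alpha\le\mu$, each meeting every $A_\beta$. Put $E_0=S$ and $E_{\alpha+1}=E_\alpha\cap A_\alpha$.

At a limit $\alpha$, Step 1 gives an internal inclusion-chain $\mathcal C$ of subsets of $S$ containing all $E_\gamma$, $\gamma<\alpha$. Let $C_\beta$ be the smallest member of $\mathcal C$ meeting $A_\beta$. Then $C_\beta\subseteq E_\gamma$ for all $\beta<\mu$ and $\gamma<\alpha$. The chain $\mathcal C$ is isomorphic to a small interval. By minimality of $\theta$, some $E_\alpha\in\mathcal C$ lies between all the $C_\beta$ and all the $E_\gamma$.

The set $E_\mu$ is nonempty and lies in every $A_\beta$.

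**Step 4.** For each $\xi<\kappa^+\le\theta$, fix an injection $g_\xi:\xi\to\kappa$. By Step 3 there is an internal function $F_\xi:[0,m]\to[0,m]$ with
$$F_\xi(b_\zeta)=a_{g_\xi(\zeta)}\qquad(\zeta<\xi).$$
Let $Q$ be the small set of pairs $(b,F)$, where $b\in[0,m]$ and $F:[0,m]\to[0,m]$ is internal. Put $q_\xi=(b_\xi,F_\xi)$.

Call an internal set $D\subseteq Q$ *$y$-good* if $F'(b)\le y$ whenever $(b,F),(b',F')\in D$ and $b'<b$. Every finite set of points $q_\xi$ is $y$-good when $y$ lies above all the $a_i$.

Let $P$ be the small poset of internal partial functions $G$ on $[0,m]$ whose value $G(y)$ is always a $y$-good set, ordered by extension. We construct an increasing sequence $(G_\alpha)_{\alpha<\theta}$ in $P$ with $\operatorname{dom}G_\alpha=[b_\alpha,m]$ and
$$q_\xi\in G_\alpha(y)\quad\text{whenever }\xi<\min(\alpha,\kappa^+)\text{ and }b_\alpha\le y<b_\xi.\tag{5.1}$$

At stage $\alpha$ there are fewer than $\theta$ internal requirements: one for extending each earlier $G_\beta$, and one for each $\xi$ in (5.1). By Step 3 it suffices to satisfy finitely many of them.

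Let $\Xi$ be the finite set of indices $\xi$ involved, and let $\beta$ be the largest earlier stage involved. Extend $G_\beta$ to $[b_\alpha,m]$ by the constant value $\{q_\xi:\xi\in\Xi\}$. If no earlier stage is involved, use this value on all of $[b_\alpha,m]$. Requirement (5.1) for $\xi\in\Xi$ holds at the new arguments. At an old argument $y<b_\xi$ we have $b_\beta\le y<b_\xi$, so $\xi<\beta$ and the requirement holds by induction. This completes the construction.

**Step 5.** By Step 1, some $G\in P$ extends every $G_\alpha$. For $\xi<\kappa^+$, let $c_\xi$ be the least $c$ such that $G(y)$ is defined and contains $q_\xi$ for all $y\in[c,b_\xi)$. By (5.1), $c_\xi\le b_\alpha$ for every $\alpha$. Since we have a gap, $c_\xi<a_{i(\xi)}$ for some $i(\xi)<\kappa$. Thus $q_\xi\in G(a_{i(\xi)})$.

There are $i<\kappa$ and a set $\Xi$ of size $\kappa^+$ on which $i(\xi)=i$. Choose $\xi\in\Xi$ with $\kappa$ predecessors in $\Xi$. Since $g_\xi$ is injective, one such predecessor $\zeta$ has $g_\xi(\zeta)>i$. Then $q_\zeta,q_\xi\in G(a_i)$ and $b_\xi<b_\zeta$, but $F_\xi(b_\zeta)>a_i$. So $G(a_i)$ is not $a_i$-good, a contradiction. ∎

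## 6. Proof of Theorem A

Proposition 3.1 gives (1)⇒(5). Condition (5) implies (3) and (4), and each of these implies (2) for any linear order. It remains to prove (2)⇒(1).

Suppose the order is Dedekind complete and $X$ has a nondegenerate indecomposable subcontinuum $Y$. We use the notation of Section 4 and derive a contradiction with Lemma 5.1.

**A tree of convex sets.** Let $W_k$ be the set of words of length at most $k$ over $[k]\times[3]$. Given $\delta>0$, put $\eta_k=\delta$ and obtain $\eta_{i-1}$ from $\eta_i$ by Lemma 4.3 with $r=3k$. Start with $K_\varnothing=Y$ and split repeatedly. This gives $\eta_{|u|}$-dense, hence $\delta$-dense, continua $K_u$ for $u\in W_k$. They decrease under extension of words, and incomparable words give disjoint continua.

Apply Lemma 4.1 to these families, and write $\mathcal K_k=\{K^k_u:u\in W_k\}$. Take the ultrapower by the ultrafilter $\mathcal V$ of (4.1), and let $N$ be represented by $k\mapsto k$. Then $W=\prod_kW_k/\mathcal V$ is the set of internal words of length at most $N$ over $[N]\times[3]$.

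For $u\in W$ represented by $(u_k)$, put
$$B_u=\big\{x\in X: x\in H_n\big(K^{k(n)}_{u_{k(n)}}\big)\text{ for $\mathcal U$-most }n\big\}.$$
By (4.1), this does not depend on the representative. These sets have three properties.

**(a)** *Each $B_u$ is nonempty and order-convex.* Nonemptiness follows from Lemma 4.1(2). Convexity holds because each $H_n(K)$ is the preimage of an interval.

**(b)** *If $v$ extends $u$, then $B_v\subseteq B_u$. Incomparable words give disjoint sets.* The first claim is immediate, and the second follows from Lemma 4.1(1).

**(c)** *For each $z\in X$, some $v\in W$ extends every $u$ with $z\in B_u$.* By Lemma 4.1(1), the words $w\in W_k$ with $z\in\bigcup_{n\in J_k}H_n(K^k_w)$ are pairwise comparable. Let $v_k$ be the longest, or the empty word if there are none. If $z\in B_u$, then $u_k$ is one of these words for $\mathcal V$-most $k$. So $(v_k)$ represents a suitable $v$.

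**Bounding a chain.** Let $(t_\alpha)_{\alpha<\lambda}$ be an unbounded increasing sequence in $\Sigma$, given by Lemma 5.1. We may assume it is strictly increasing, and $\lambda$ is then a limit ordinal.

Regard a word in $W$ as a pair of words of equal length, over $[N]$ and $[3]$. We construct an increasing sequence $u_\alpha\in W$ with first components $t_\alpha$, together with points $l_\alpha,r_\alpha\in B_{u_\alpha}$ satisfying
$$l_\alpha<B_{u_{\alpha+1}}<r_\alpha .$$
Choose the second component of $u_0$ arbitrarily.

Given $u_\alpha$, form three extensions with first component $t_{\alpha+1}$, by filling the new positions of the second component with $1$'s, with $2$'s, or with $3$'s. By (a) and (b), they give three disjoint nonempty convex subsets of $B_{u_\alpha}$. Let $u_{\alpha+1}$ correspond to the middle one. Choose $l_\alpha$ in the lowest and $r_\alpha$ in the highest.

At a limit $\gamma\le\lambda$, we have $l_\alpha<r_\beta$ for all $\alpha,\beta<\gamma$. By completeness, $z=\sup_{\alpha<\gamma}l_\alpha$ exists. Since $l_\alpha\le z\le r_\alpha$, it lies in every $B_{u_\alpha}$ with $\alpha<\gamma$. By (c), some $v\in W$ extends all these $u_\alpha$.

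If $\gamma<\lambda$, let $u_\gamma$ have first component $t_\gamma$. For its second component use that of $v$, truncated or padded with $1$'s to the length of $t_\gamma$. This word extends all earlier ones, so the construction continues.

If $\gamma=\lambda$, the first component of $v$ is an upper bound for $(t_\alpha)_{\alpha<\lambda}$. This contradiction proves Theorem A. ∎

## 7. Counting the orders

For $x\ne y$, the terminal continua containing $x$ and $y$ form a chain. Let $T(x,y)$ be their intersection, the *hull* of the pair. It is terminal: a continuum that meets it without being contained in it is not contained in some member of the chain, and so contains that member.

### Reversing a terminal continuum

**Lemma 7.1.** *Let $<$ be approximable and $T\in\mathcal T$. Reverse $<$ on the convex set $T$ and keep all other comparisons. The resulting order is approximable.*

*Proof.* Fix $\varepsilon>0$ and a finite set $F$, which we may assume contains two points of $T$. Take $g$ of mesh $<\varepsilon$ that is strictly $<$-increasing on $F$, and write $g(T)=[p,q]$.

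Choose $\eta>0$ so that distinct values of $g$ on $F$ differ by more than $2\eta$, and the sets $g^{-1}[p-\eta,p+\eta]$ and $g^{-1}[q-\eta,q+\eta]$ have diameter $<\varepsilon$. Choose an open set $O\supseteq T$ that misses $F\setminus T$ and satisfies $g(O)\subseteq[p-\eta,q+\eta]$.

Take a fine sequence $(f_n)$ of maps strictly $<$-increasing on $F$, and write $f_n(T)=[s_n,t_n]$.

*Claim.* Along a subsequence, there are $s'_n\le s_n$ such that $f_n^{-1}[s'_n,s_n]\subseteq O$ and $g\ge q-\eta$ on $f_n^{-1}(s'_n)$.

If $f_n^{-1}(-\infty,s_n]\subseteq O$ for infinitely many $n$, take $s'_n<\min f_n$ for those $n$. Otherwise, for large $n$, put
$$r_n=\max\{f_n(x):x\notin O,\ f_n(x)\le s_n\}.$$
By Lemma 2.2, a subsequence of the sets $f_n^{-1}[r_n,s_n]$ converges to a continuum. It meets both $T$ and $X\setminus O$, so it contains $T$.

Hence there are $z_n\in f_n^{-1}[r_n,s_n]$ converging to a point $z\in T$ with $g(z)=q$. Put $s'_n=f_n(z_n)$. The fibres $f_n^{-1}(s'_n)$ converge to $\{z\}$, so eventually they lie in $O\cap\{g\ge q-\eta\}$. Then $s'_n>r_n$, and the claim follows.

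Apply the symmetric argument at $t_n$ along a further subsequence. Also, $f_n^{-1}[s_n,t_n]\subseteq O$ for large $n$. We obtain a map $f=f_n$ of mesh $<\varepsilon$ and numbers $s<t$ such that
$$T\subseteq M:=f^{-1}[s,t]\subseteq O,\qquad g\ge q-\eta\text{ on }f^{-1}(s),\qquad g\le p+\eta\text{ on }f^{-1}(t).$$

Let $\chi:\mathbb R\to[s,t]$ equal $t$ on $(-\infty,p+\eta]$, equal $s$ on $[q-\eta,\infty)$, and be affine in between. Put $h=\chi\circ g$ on $M$ and $h=f$ elsewhere. The two formulas agree on $f^{-1}\{s,t\}$, so $h$ is continuous.

Each fibre of $h$ lies in a fibre of $f$, a fibre of $g$, or one of the two sets used to choose $\eta$. So $\operatorname{mesh}h<\varepsilon$. By the choice of $\eta$, the map $h$ is strictly decreasing on $F\cap T$. The set $F\setminus T$ misses $M$, so all other comparisons on $F$ are preserved. ∎

**Corollary 7.2.** *If pairs $(x_1,y_1),\dots,(x_r,y_r)$ have distinct hulls, there are maps $f$ of arbitrarily small mesh for which the differences $f(y_i)-f(x_i)$ have any prescribed nonzero signs.*

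*Proof.* Number the pairs so that their hulls satisfy $T_i\not\subseteq T_j$ for $i<j$. Start with any ultrafilter order. At step $j$, reverse $T_j$ if the $j$-th pair has the wrong orientation. No earlier pair is contained in $T_j$, so none is affected. The final order is approximable by Lemma 7.1. ∎

### Forced orientations

Let $\Omega=\{(x,y)\in X^2:x\ne y\}$. Write $(x,y)\sim(x',y')$ if there are disjoint subcontinua $K\ni x,x'$ and $L\ni y,y'$. Let $\approx$ be the equivalence relation on $\Omega$ generated by $\sim$. Its classes are analogous to Gallai's implication classes for comparability graphs [G].

Every convex order gives equivalent pairs the same orientation. Each $\sim$-step splits into two *moves*, where a move changes one coordinate within a continuum missing the other coordinate.

The relation $\approx$ is $\sigma$-compact. Indeed, the part of $\sim$ witnessed by $d(K,L)\ge1/j$ is compact, because the hyperspace of subcontinua is compact. Compositions of compact relations are compact.

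**Lemma 7.3.** *Let $X$ be hereditarily decomposable and $T\in\mathcal T$. Write $T=A\cup B$ with $A,B$ proper subcontinua of $T$, and take $a\in T\setminus B$ and $b\in T\setminus A$. Then $T(x,y)=T$ if and only if $(x,y)\approx(a,b)$ or $(x,y)\approx(b,a)$.*

*Proof.* Fix $(x,y)\in\Omega$, and let $S$ be the set of all coordinates of pairs in its class.

(∗) *If a continuum $L$ meets $S$ but does not contain $S$, then some pair in the class has exactly one coordinate in $L$. Consequently $L\subseteq S$.*

Indeed, some pair in the class has at least one coordinate in $L$, and some pair has at most one. A move changes this number by at most one, so some pair has exactly one. That coordinate can be moved to any point of $L$. This proves (∗).

By (F1), there is a smallest continuum containing $S$. Write it as a union of two proper subcontinua. Neither contains $S$. One of them meets $S$, so it lies in $S$ by (∗). Then the other meets $S$ and also lies in $S$. Thus $S$ is a continuum, and it is terminal by (∗).

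A move starting from a pair in $T(x,y)$ uses a continuum that meets $T(x,y)$ without containing it. So the move stays in $T(x,y)$. Hence $S=T(x,y)$, and equivalent pairs have the same hull.

A terminal continuum containing $a$ and $b$ meets both $A$ and $B$ and lies in neither, so it contains both. Thus $T(a,b)=T$, which proves the "if" direction.

Conversely, let $T(x,y)=T$. By (∗), some pair in the class has one coordinate in $A$ and the other in $T\setminus A\subseteq B$. Move the former to $a$ within $A$, and then move the latter to $b$ within $B$. ∎

**Lemma 7.4.** *If $X$ is hereditarily decomposable and $\mathcal T$ is countable, then $X$ is Suslinean.*

*Proof.* Fix a convex order. If $X$ is not Suslinean, there are uncountably many pairs $x_i<y_i$ spanning pairwise disjoint closed order intervals. By Lemma 7.3, $\approx$ has countably many classes. So we may assume all these pairs are equivalent to one pair $(a,b)$, and then $a<b$.

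For each $i$, fix a finite sequence of $\sim$-steps from $(x_i,y_i)$ to $(a,b)$, with the $l$-th step witnessed by continua $K_i^l,L_i^l$. Enclose $K_i^l$ and $L_i^l$ in disjoint members of a fixed countable base closed under finite unions. There are only countably many finite sequences of pairs of basic sets, so two indices $i\ne j$ receive the same sequence.

Then $K_j^l\cap L_i^l=\varnothing$ for every $l$. Hence $(x_j,y_i)\approx(a,b)$, and so $x_j<y_i$. Symmetrically, $x_i<y_j$. This contradicts the disjointness of the two intervals. ∎

### Proof of Theorem B

**(1)** Let $X$ be Suslinean. By [MSV, Theorem 5.2], any ultrafilter order on $X$ is isomorphic to $[0,1]$. By convexity, some countable set $D$ therefore meets every nondegenerate subcontinuum.

By (F2), for each $T\in\mathcal T$ we can choose the pair $(a_T,b_T)$ of Lemma 7.3 in $D^2$. Since $T=T(a_T,b_T)$, the set $\mathcal T$ is countable.

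By Lemma 7.3, a convex order is determined by the orientations of the pairs $(a_T,b_T)$. Conversely, prescribe these orientations arbitrarily, and write $\mathcal T$ as an increasing union of finite sets $\mathcal T_n$. Corollary 7.2 gives $f_n$ of mesh $<1/n$ realizing the orientations for $T\in\mathcal T_n$. With any free ultrafilter, $(f_n)$ gives an ultrafilter order realizing all of them. This proves (1).

**(2)** There are only $2^{\mathfrak c}$ relations on $X$. By Corollary 4.2 we may assume that $X$ is hereditarily decomposable. Then $\mathcal T$ is uncountable by Lemma 7.4.

By Lemma 7.3, "having the same hull" is a $\sigma$-compact equivalence relation on the Polish space $\Omega$, with uncountably many classes. Silver's theorem [Si] says that a co-analytic equivalence relation on a Polish space with uncountably many classes has a Cantor set of pairwise inequivalent points. Let $Z\subseteq\Omega$ be such a set.

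Fix $k$, some $r\le k$, and a pattern of $r$ signs. The set of $r$-tuples from $Z$ whose entries are at mutual distances at least $1/k$ is compact. By Corollary 7.2, each such tuple receives the given pattern from some map of mesh $<1/k$. The same map works on a neighbourhood of the tuple. Hence there is a finite family $\mathcal F_k$ of maps of mesh $<1/k$ realizing every pattern on every such tuple, for all $r\le k$.

List the families $\mathcal F_1,\mathcal F_2,\dots$ consecutively as a fine sequence $(f_n)$. Given any $\sigma:Z\to\{-1,1\}$, consider the sets
$$\{n:\sigma(x,y)\,(f_n(y)-f_n(x))>0\},\qquad (x,y)\in Z.$$
Any finitely many of them have infinite intersection, so some free ultrafilter contains them all. Its order orients $Z$ according to $\sigma$. This gives $2^{\mathfrak c}$ orders and proves (2).

Finally, $X^2$ has only $\mathfrak c$ Borel subsets, so in case (2) some ultrafilter order is not Borel. In case (1), all of them are $F_\sigma$ by [MSV, Theorem 7.4]. ∎

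## 8. Proof of Theorem D

The constructions fold an endpoint into the interior of the range, an idea that also appears in [MSV, Proposition 8.3].

For parts (1) and (2), let $w(t)=\operatorname{dist}(t,2\mathbb Z)$. Let $X$ be the inverse limit of copies of $[0,1]$ with bonding map $t\mapsto w(3t)$, and let $\pi_m$ be the projections. Put $a=(0,0,\dots)$ and $b=(1,1,\dots)$.

Set $m_1=1$ and $m_{k+1}=m_k+k$, and define
$$q_k=\pi_{m_k},\qquad p_k=3^kq_{k+1}.$$
Then $q_k=w\circ p_k$ and $\operatorname{mesh}q_k\to0$. We use the index set $I=\{(k,j):1\le j\le k\}$. Any family of maps $(h_{k,j})$ with $w\circ h_{k,j}=q_k$ is fine.

**(1)** Define continuous maps
$$h_{k,j}=\begin{cases}-q_k&\text{where }p_k\le2j,\\ q_k&\text{where }2j\le p_k\le2j+1,\\ 2-q_k&\text{where }p_k\ge2j+1.\end{cases}$$
They form a fine family. Since $2j+1\le3^k$, we have $h_{k,j}(a)=0$ and $h_{k,j}(b)=1$.

The condition $0<h_{k,j}(z)<1$ holds exactly when $2j<p_k(z)<2j+1$. For given $z$ and $k$, this happens for at most one $j$. So any finitely many of the sets
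$$\{(k,j):h_{k,j}(z)\notin(0,1)\},\qquad z\in X,$$
have infinite intersection. Take a free ultrafilter containing all of them. In its order, $a<b$ and no point lies between $a$ and $b$. In particular, $[a,b]$ contains no nondegenerate continuum.

On the other hand, every limit-ultrafilter order is dense, as noted in [MSV]. Given distinct points $x,y$ of an inverse limit, choose $m$ with $x_m\ne y_m$ and a number $z_m$ strictly between them. The intermediate value theorem gives successive preimages $z_n$ strictly between $x_n$ and $y_n$ for all $n>m$. The resulting point lies strictly between $x$ and $y$.

**(2)** Now use the fine family
$$h_{k,j}=\begin{cases}-q_k&\text{where }p_k\le2j,\\ p_k-2j&\text{where }p_k\ge2j.\end{cases}$$
Fix a free ultrafilter $\mathcal V$ on $\mathbb N$. Define a free ultrafilter $\mathcal U$ on $I$ by
$$E\in\mathcal U\iff\{j:\{k:(k,j)\in E\}\in\mathcal V\}\in\mathcal V .$$
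In the resulting order, $z>a$ exactly when $\lim_{\mathcal V}p_k(z)=\infty$. In particular, $b>a$. Points above $a$ are ordered by comparing their values $p_k$ modulo $\mathcal V$.

Let $z_1,z_2,\ldots>a$. By countable saturation of the ultrapower, there are integers $0\le r_k<3^k$ such that $\lim_{\mathcal V}r_k=\infty$ and, for each $i$, we have $r_k+1<p_k(z_i)$ for $\mathcal V$-most $k$.

The function $w$ maps $[r_k,r_k+1]$ onto $[0,1]$. Choosing coordinates recursively, we therefore find $z\in X$ with $p_k(z)\in[r_k,r_k+1]$ for all $k$. Then $a<z<z_i$ for every $i$. So $a$ has no countable neighbourhood base in the order topology.

**(3)** Let $X$ again be arbitrary. A point $x$ is an *endpoint* if there are chains of arbitrarily small mesh covering $X$ in which only the first link contains $x$. By Rosenholtz [R, Theorem 1.0], $x$ is an *absolute endpoint* exactly when $X\setminus\{x\}$ is a composant.

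By [MSV, Theorem 8.2], an absolute endpoint is extreme in every ultrafilter order, and a point extreme in some ultrafilter order is an endpoint. So it suffices to take an endpoint $x$ that is not absolute and find an order in which it is not extreme.

First, $X$ is irreducible between two points $y,z$ different from $x$. Otherwise, by (F1), $X$ is irreducible between $x$ and some $y$, and between $y$ and no other point. The composant of $y$ would then be $X\setminus\{x\}$.

Since $x$ is an endpoint, the construction in Lemma 2.1 gives a fine sequence with $f_n\ge0$ and $f_n(x)=0$. Pass to a subsequence and exchange $y,z$ if necessary, so that $f_n(z)<f_n(y)$ and the sets $f_n^{-1}[f_n(z),f_n(y)]$ converge. By Lemma 2.2 and irreducibility, their limit is $X$.

Thus these sets contain points $x_n\to x$. Put $t_n=f_n(x_n)$. The fibres $f_n^{-1}(t_n)$ converge to $\{x\}$, so $f_n(z)<t_n<f_n(y)$ for large $n$.

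Let $0<\varepsilon<d(x,z)$. Take a map $g\ge0$ of mesh $<\varepsilon$ with $g(x)=0$, and take $\eta>0$ with $\operatorname{diam}\{g\le\eta\}<\varepsilon$. Choose $n$ so large that, in addition, $\operatorname{mesh}f_n<\varepsilon$ and $g\le\eta$ on $f_n^{-1}(t_n)$. Put
$$h=\begin{cases}-\max(g-\eta,0)&\text{where }f_n\le t_n,\\ f_n-t_n&\text{where }f_n\ge t_n.\end{cases}$$
This map is continuous, has mesh $<\varepsilon$, and satisfies $h(z)<h(x)<h(y)$. Letting $\varepsilon\to0$ gives a fine sequence, and hence an ultrafilter order with $z<x<y$. ∎

## References

[G] T. Gallai, *Transitiv orientierbare Graphen*, Acta Math. Acad. Sci. Hungar. 18 (1967), 25–66.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[MS] M. Malliaris and S. Shelah, *Cofinality spectrum theorems in model theory, set theory, and general topology*, J. Amer. Math. Soc. 29 (2016), 237–297.

[MSV] W. Marciszewski, J. Ścisłowska and B. Vejnar, *Linear orders on chainable continua*, arXiv:2510.14577.

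[N] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[R] I. Rosenholtz, *Absolute endpoints of chainable continua*, Proc. Amer. Math. Soc. 103 (1988), 1305–1314.

[Si] J. H. Silver, *Counting the number of equivalence classes of Borel and coanalytic equivalence relations*, Ann. Math. Logic 18 (1980), 1–28.

[So] S. Solecki, *The space of composants of an indecomposable continuum*, Adv. Math. 166 (2002), 149–192.

[U] D. Ulrich, *A streamlined proof of $\mathfrak p=\mathfrak t$*, arXiv:1810.09426.
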